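# Excitation spectra and effective masses of the polarized attractive spin-1/2 Fermi gas at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of the one-particle-hole spectra of the attractive Yang–Gaudin model throughout its Fulde–Ferrell–Larkin–Ovchinnikov (FFLO)-like phase. From the zero-temperature Bethe ansatz equations we prove that, at every coupling and polarization, each hole is slower and each particle is faster than the sound wave of its own Fermi sea. This fixes the thresholds of both continua at all momenta and shows that both effective masses are positive and finite. The pair mass obeys the sharp bound $M_b<2m$. The full dispersions, however, need not be convex. At weak coupling $\gamma$ we solve the associated matrix Wiener–Hopf problem with Bessel functions and obtain $m/M_{b,u}\to\cos^3\theta\pm\sin^3\theta$, where $\cot2\theta=\pi^2P/(2\gamma)$ and $P$ is the polarization. The mass of unpaired fermions is therefore unbounded. At strong coupling we show that the expansions of the velocities and masses converge, and we give them through third order.

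## I. Introduction

The Tomonaga–Luttinger liquid describes a one-dimensional quantum fluid by sound waves with linear dispersion [1]. Dynamical response also depends on the curvature of the dispersion. The effective mass sets the width of the density response, and the ordering of particle, hole and sound velocities controls its threshold singularities [2–4]. This ordering is not automatic: on a lattice, interactions can reverse the curvature [3].

The spin-1/2 Fermi gas with contact interaction was solved by Yang and Gaudin [5], and its thermodynamic Bethe ansatz (TBA) equations are given in Ref. [6]. For attractive interaction it has a partially polarized, FFLO-like phase in which a sea of bound pairs coexists with a sea of unpaired fermions. This phase has been mapped out theoretically and observed in cold atoms [7].

Pan, Luo and Guan [8] expressed the excitation spectra of this phase through dressed energies. They computed the two sound velocities and the two effective masses to first order in the inverse coupling, and studied other couplings numerically. Cui et al. [9] recently gave the velocities to second order. At weak coupling they described the mixing of spin and charge by bosonization, building on Ref. [10]. Related work treats the fully paired phase [11] and the onset of magnetization [12]. For one-component integrable models, exact mass relations and high-order expansions are available [13–15]. To our knowledge, for the polarized gas neither the sign of the two masses at general coupling nor their weak-coupling form has been established. We settle the first question completely, and the second for all polarizations that are not small compared with the coupling.

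In Section II we recall the integral equations. In Section III we establish the ordering of velocities and the bounds on the masses. In Section IV we give explicit results at strong and weak coupling. Section V contains our conclusions, and the longer proofs are in the Appendix.

## II. Yang–Gaudin model with an attractive interaction

### A. Dressing equations

With the conventions of Ref. [8], the Hamiltonian is

$$\mathcal H=-\sum_i\partial_{x_i}^2+4c\sum_{i<j}\delta(x_i-x_j)-\mu_0H(N-2N_\downarrow),\qquad c<0. \tag{1}$$

We set $\hbar=2m=1$ and measure momenta in units of $|c|$. Let $a_n(x)=n/[\pi(n^2+x^2)]$. The symbol $a$ denotes both $a_1$ and convolution with it, so that $a^2$ is convolution with $a_2$.

Pairs occupy the rapidity interval $I_b=[-B,B]$ and unpaired fermions occupy $I_u=[-Q,Q]$. We write $\chi_i$ for the indicator function of $I_i$, and $\bar\chi_i=1-\chi_i$. Operators act on everything to their right. The dressing $F=f^{\rm dr}$ of a pair of functions $f=(f_b,f_u)$ is defined on the real line by

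$$F_b=f_b-a^2\chi_bF_b-a\chi_uF_u,\qquad F_u=f_u-a\chi_bF_b. \tag{2}$$

On $L^2(I_b)\oplus L^2(I_u)$ this Fredholm system has the positive quadratic form $\|\varphi\|^2+\|a\varphi+\psi\|^2$. Its solution is therefore unique, and it depends smoothly on $B$ and $Q$.

### B. Densities and dressed energies

We need three dressed functions:

$$r=(2,1)^{\rm dr},\qquad w=(2x,x)^{\rm dr},\qquad \varepsilon=\big(2(x^2-A-1),\;x^2-A-\mu_0H\big)^{\rm dr}. \tag{3}$$

Here $A$ is the chemical potential, $r_i/2\pi$ are the total densities of states, and $\varepsilon_i$ are the dressed energies [6,8]. The function $r$ is even and $w$ is odd. The Fermi rapidities $x_b=B$ and $x_u=Q$ satisfy $\varepsilon_i(x_i)=0$, so differentiation of Eq. (2) gives $\varepsilon'=2w$. The densities, polarization and coupling are

$$n_i=\frac1{2\pi}\int_{I_i}r_i\,dx,\qquad n=2n_b+n_u,\qquad P=\frac{n_u}{n},\qquad\gamma=\frac{|c|}{n}.$$

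As in Ref. [8], we take these equations as the description of the gas in the thermodynamic limit. Our results are exact statements about their solutions for arbitrary $B,Q>0$.

## III. Spectra of one-particle-hole excitations

### A. Dispersion relations

Appendix A shows that $r_i>0$, and that $w_i>0$ for $x>0$. The momentum $k_i(x)=\int_0^xr_i$ is therefore increasing, and $E_i(k_i(x))=\varepsilon_i(x)$ defines a dispersion relation with Fermi momentum $k_{F,i}=\pi n_i$. The group velocity is $2V_i(x)$, where $V_i=w_i/r_i$. Writing

$$E_i(k_{F,i}+K)=v_iK+\frac{K^2}{2M_i}+O(K^3),$$

we have

$$Z_i=r_i(x_i),\qquad v_i=2V_i(x_i)>0,\qquad \frac m{M_i}=\frac{V_i'(x_i)}{Z_i}. \tag{4}$$

The numbers $Z_i$ are the dressed charges for particle number. In the notation of Ref. [8], $M_b=2m_b^*$ and $M_u=m_u^*$.

### B. Sound velocities and effective masses at arbitrary coupling

**Result 1.** *For all $B,Q>0$ and $i=b,u$,*

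$$V_i(x)<V_i(x_i)\ \ \text{for }x<x_i,\qquad V_i(x)>V_i(x_i)\ \ \text{for }x>x_i. \tag{5}$$

*Moreover, $V_b'>0$ on $[-B,B]$ and $V_u'>0$ on $[Q,\infty)$.*

**Result 2.** *For all $B,Q>0$,*

$$0<M_b<2m,\qquad 0<M_u<\infty. \tag{6}$$

Appendix B proves Result 1, which already implies that both masses are positive and finite. Appendix C proves $M_b<2m$. Section IV shows that $M_b\to2m$ at strong coupling and that $M_u/m$ is unbounded, so neither upper bound can be improved.

Result 1 determines the continua. Consider a hole at momentum $k$ and a particle at $k+K$ in the same sea, with $K>0$. The energy $E_i(k+K)-E_i(k)$ is strictly increasing in $k$, because its derivative is a particle velocity minus a hole velocity. The allowed range is $\max(-k_{F,i},k_{F,i}-K)\le k\le k_{F,i}$. The continuum is therefore exactly

$$|E_i(k_{F,i}-K)|\le\omega\le E_i(k_{F,i}+K). \tag{7}$$

Each interior point corresponds to a single particle-hole pair. For $K\le2k_{F,i}$, the sound line $\omega=v_iK$ lies strictly inside the continuum.

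The masses also have a thermodynamic expression. Moving a Fermi point does not change $\varepsilon$ to first order, because $\varepsilon_i(x_i)=0$. At fixed $H$ we thus have $\partial_A\varepsilon=-r$, and the implicit function theorem gives $\partial_Ax_i=1/v_i$. Differentiating $v_iZ_i=\varepsilon_i'(x_i)$ gives $\partial_A(v_iZ_i)=\varepsilon_i''/v_i-r_i'$ at $x=x_i$. Comparison with Eq. (4) yields

$$\frac1{M_i}=\frac{v_i}{Z_i^2}\left.\frac{\partial(v_iZ_i)}{\partial A}\right|_H. \tag{8}$$

This is the two-component form of the relation of Refs. [13,14]. By Result 2, both products $v_iZ_i$ increase strictly with the chemical potential.

### C. Failure of global convexity

Result 1 says that the hole branch of pairs and the particle branch of unpaired fermions come from strictly convex parts of $E_b$ and $E_u$. The other two parts need not be convex. Define

$$\mathcal V_j(x;L)=x+\frac{1}{2\pi}\,\frac{\ln[1+(x+L)^2]-\ln[1+(x-L)^2]}{j-\int_{-L}^La(x-y)\,dy}.$$

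If $Q\to\infty$ at fixed $B$, then $r_b\to1$ and $w_b\to x$ on $I_b$, by Eqs. (A3) and (A5) below. Equation (2) then gives $V_u\to\mathcal V_1(x;B)$. If $B\to0$ at fixed $Q$, it gives $V_b\to\mathcal V_2(x;Q)$. Both limits hold together with the first derivatives. As $L\to\infty$,

$$\partial_x\mathcal V_j(x;L)\big|_{x=L}=1-\frac{\ln 2L}{\pi^2(j-\frac12)^2}+o(1), \tag{9}$$

which is negative for large $L$. At sufficiently weak coupling, each dispersion can thus have negative curvature near the Fermi rapidity of the other sea. In particular, Result 1 cannot be deduced from convexity.

## IV. Analytical results

### A. Strong coupling

Rescale $I_b$ and $I_u$ to $[-1,1]$. The kernel of Eq. (2) is then analytic in $(B,Q)$ near zero and has norm $O(|B|+|Q|)$, so its Neumann series converges to an analytic function. We have $n_b=(2B/\pi)(1+\dots)$ and $n_u=(Q/\pi)(1+\dots)$, and this map has an analytic inverse. Hence $v_i/n_i$ and $m/M_i$ are convergent power series in $n_b/|c|$ and $n_u/|c|$ for large $\gamma$, uniformly in $P$.

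Put $\alpha_b=1-n_b/2-n_u$ and $\alpha_u=1-2n_b$. Expanding the kernels to second order gives, with relative errors $O(\gamma^{-4})$,

$$r_b=2\alpha_b+\tfrac14n_b\big(x^2+\tfrac13B^2\big)+2n_u\big(x^2+\tfrac13Q^2\big),\qquad r_u=\alpha_u+2n_b\big(x^2+\tfrac13B^2\big),$$

$$w_b=2x\big(1-\tfrac1{12}n_bB^2-\tfrac23n_uQ^2\big),\qquad w_u=x\big(1-\tfrac43n_bB^2\big).$$

We eliminate $B$ and $Q$ through $2\pi n_i=\int_{I_i}r_i$ and use Eq. (4). To the same accuracy,

$$\begin{aligned}
v_b&=\frac{\pi n_b}{\alpha_b^2}\Big[1-\pi^2\big(\tfrac1{12}n_b^3+\tfrac13n_b^2n_u+\tfrac43n_u^3\big)\Big],&
\frac{2m}{M_b}&=\frac1{\alpha_b^2}\Big[1-\pi^2\big(\tfrac16n_b^3+n_b^2n_u+\tfrac43n_u^3\big)\Big],\\
v_u&=\frac{2\pi n_u}{\alpha_u^2}\Big[1-\pi^2\big(\tfrac23n_b^3+\tfrac83n_bn_u^2\big)\Big],&
\frac m{M_u}&=\frac1{\alpha_u^2}\Big[1-\pi^2\big(\tfrac23n_b^3+8n_bn_u^2\big)\Big].
\end{aligned}\tag{10}$$

The first-order terms reproduce Ref. [8]. The second-order terms of the velocities agree with Ref. [9], whose coupling constant is $2c$.

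### B. Weak coupling

When $\gamma\to0$ with $P$ of order $\gamma$, the rapidities $B$ and $Q$ diverge while $Q-B$ stays finite. The two Fermi points remain strongly coupled, and the Neumann series has no small parameter. This regime can nevertheless be solved exactly. Define $\theta\in(0,\pi/4)$ by

$$\cot2\theta=\frac{\pi^2P}{2\gamma}. \tag{11}$$

**Result 3.** *Fix $\eta>0$. As $\gamma\to0$, uniformly over all states with $P\ge\eta\gamma$,*

$$\begin{aligned}
Z_b&=\cos\theta+\sin\theta+o(1),&\qquad \frac m{M_b}&=\cos^3\theta+\sin^3\theta+o(1),\\
Z_u&=\cos\theta-\sin\theta+o(1),& \frac m{M_u}&=\cos^3\theta-\sin^3\theta+o(1).
\end{aligned}\tag{12}$$

*If $P/\gamma$ also stays bounded, then $v_i/(\pi n)\to1$ and*

$$\frac{v_u-v_b}{|c|}=\frac4{\pi\sin2\theta}+o(1). \tag{13}$$

The proof is in Appendices D and E. It also shows that every positive limiting value of $P/\gamma$ occurs.

The angle $\theta$ measures the mixing of the two spin species. Such a rotation, and the splitting (13), are what first-order bosonization suggests [9,10]. Here they are derived from the Bethe ansatz equations, together with the masses.

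At fixed polarization $\theta\to0$, and both masses tend to $m$. If $P/\gamma$ is instead sent to zero after the limit $\gamma\to0$, then

$$M_b\to\sqrt2\,m,\qquad \frac{M_u}{m}\sim\frac{4\sqrt2}{3\pi^2}\,\frac{\gamma}{P}\to\infty. \tag{14}$$

The strong-coupling inequality $M_b<2m$ of Ref. [8] thus holds everywhere, whereas its companion $M_u<m$ is reversed in the weak-coupling crossover.

## V. Conclusion and discussion

Throughout the FFLO-like phase, each Fermi sea has a particle-hole continuum bounded by the excitations attached to its Fermi points. Both effective masses are positive, and the pair mass is below its bare value. These properties hold even where the dispersions are not convex. At weak coupling the masses are explicit functions of $P/\gamma$, and at strong coupling they are given by convergent series.

At small momentum the continuum (7) has width $K^2/M_i$. Equation (12) therefore predicts that the continuum of unpaired fermions narrows when $P$ drops below $\gamma$, which could be tested by Bragg spectroscopy.

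We have not obtained a rate of convergence in Result 3. That result also does not cover joint limits with $P/\gamma\to0$, which include the onset of magnetization [12]. Results 1 and 2 have no such restriction.

## Appendix

### A. Positive form of the dressing equations

Let $s(x)=1/[4\cosh(\pi x/2)]$ and $R=s*a$. We use the same letters for the convolution operators. These kernels are familiar from the Hubbard model [16]. Both have integral $1/2$. The Fourier transforms of $a$ and $s$ are $e^{-|\omega|}$ and $1/(2\cosh\omega)$, so $s(1+a^2)=a$ and $R=a^2/(1+a^2)$.

Call an operator *doubly positive* if its kernel satisfies $L(x,y)=L(-x,-y)$, and $L(x,y)\ge L(x,-y)\ge0$ for $x,y>0$. Such an operator preserves nonnegative functions. It also preserves odd functions that are nonnegative on $x>0$. The class is closed under sums and products. It contains $\chi_i$, $\bar\chi_i$, and convolution with any nonnegative even function that decreases in $|x|$. It therefore contains

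$$S=(1-R\chi_u)^{-1}s=\sum_{j\ge0}(R\chi_u)^js,\qquad T=a\bar\chi_ua.$$

From $(1-R\chi_u)a=s(1+T)$ and $\sum_{j\ge1}R^j=a^2$ we obtain

$$a=S(1+T), \tag{A1}$$

$$s\le S\le s+a^2\chi_us\quad\text{(as kernels)}. \tag{A2}$$

Consider a source $f=(2g,g)$, where $g$ is a linear function. On odd functions of linear growth, $a$ acts through the folded kernel $a(x-y)-a(x+y)$ on $y>0$. Then $ag=g$ and $sg=g/2$. With $\Phi=2g-(1+a^2)\chi_bF_b$, Eq. (2) gives

$$F_u=s\Phi,\qquad \Phi=\bar\chi_bF_b+a\chi_uF_u,\qquad F_b=g+a\bar\chi_uF_u. \tag{A3}$$

The first two relations imply

$$F_u=S\bar\chi_bF_b. \tag{A4}$$

Thus $F_u=S\bar\chi_bg+\mathcal NF_u$, where $\mathcal N=S\bar\chi_ba\bar\chi_u$ is doubly positive.

Let $g=1$ or $g=x$. Equation (A1) gives $S(g+a\bar\chi_ug)=g$, so $\mathcal Ng\le g-Sg\le g/2$ on $x>0$. Hence $\mathcal N$ is a contraction on bounded functions, and on odd functions with the norm $\sup|F(x)/x|$. It follows that $F_u=\sum_j\mathcal N^jS\bar\chi_bg$ is positive for $x>0$. Substitution in Eqs. (A3) and (2) gives

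$$1\le r_b<2,\quad 0<r_u\le a\bar\chi_b\le1,\quad x\le w_b\le2x,\quad0<w_u\le x\qquad(x>0). \tag{A5}$$

The resolvent of Eq. (2) is symmetric. We define its entries $p,q,t$ by

$$\big(a_2(\cdot-y),a(\cdot-y)\big)^{\rm dr}=\big(q(\cdot,y),p(\cdot,y)\big),\qquad \big(a(\cdot-y),0\big)^{\rm dr}=\big(p(y,\cdot),-t(\cdot,y)\big).$$

The manipulations above give the operator identities

$$q=a\bar\chi_up,\qquad p=S+\mathcal Np. \tag{A6}$$

So $p$ and $q$ are doubly positive. Equation (2) reads $p=a-a\chi_bq$, $q=a^2-a^2\chi_bq-a\chi_up$ and $t=a\chi_bp^{\mathsf T}$. Therefore

$$\begin{gathered}0\le p(x,y)\le a(x-y),\qquad 0\le q(x,y),\,t(x,y)\le a_2(x-y),\\ 0\le p(x,y)-p(x,-y)\le a(x-y)-a(x+y)\qquad(x,y>0).\end{gathered} \tag{A7}$$

Finally, we differentiate Eq. (2) in $x$ and integrate by parts:

$$\begin{aligned}
F_b'(x)&=(f')^{\rm dr}_b+q(x,B)F_b(B)-q(x,-B)F_b(-B)+p(Q,x)F_u(Q)-p(-Q,x)F_u(-Q),\\
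F_u'(x)&=(f')^{\rm dr}_u+p(x,B)F_b(B)-p(x,-B)F_b(-B)-t(x,Q)F_u(Q)+t(x,-Q)F_u(-Q).
\end{aligned}\tag{A8}$$

Differentiation in $Q$ at fixed $x$ gives

$$\partial_QF(x)=\sum_\pm\big(-p(\pm Q,x),\,t(x,\pm Q)\big)F_u(\pm Q). \tag{A9}$$

We abbreviate $p_\pm=p(Q,\pm B)$, $q_-=q(B,-B)$ and $t_-=t(Q,-Q)$.

### B. Ordering of the velocities

For a number $V>0$, let $G=w-Vr$, so that $G_i=r_i(V_i-V)$. Both components are negative for $x\le0$. They obey Eqs. (A3) and (A4) with $g=x-V$, and Eq. (A8) with $(f')^{\rm dr}=r$. At a zero of $G_i$ we have $G_i'=r_iV_i'$.

**1. A lower bound.** Suppose that $G_b\ge0$ on $[B,\infty)$. We claim that

$$G_u(x)\ge-\frac{4B}{\pi Z_b(x+B)}\ge-\frac4\pi\qquad(x\ge0). \tag{B1}$$

Let $\sigma=\operatorname{sgn}(x)\bar\chi_b$. By hypothesis and Eq. (A4), $w_u\ge VS(\sigma r_b)$ on $x\ge0$. Hence

$$-G_u\le V\big[S(\bar\chi_br_b)-S(\sigma r_b)\big].$$

By Eq. (A1), $S(\bar\chi_br_b)=a\bar\chi_b-Se_+$ and $S(\sigma r_b)=a\sigma-Se_-$, where

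$$e_+=T\bar\chi_b-\bar\chi_b(r_b-1),\qquad e_-=T\sigma-\sigma(r_b-1).$$

The function $e_+$ is even. It is nonnegative because $r_b-1=a\bar\chi_ur_u\le T\bar\chi_b$. The function $e_-$ is odd, and $e_-\le e_+$ on $x>0$. Double positivity gives $Se_-\le S(\operatorname{sgn}\cdot\,e_+)\le Se_+$ on $x\ge0$. Therefore

$$-G_u(x)\le Va(\bar\chi_b-\sigma)=\frac{2V}\pi\operatorname{arccot}(x+B)\le\frac{2V}{\pi(x+B)}.$$

Since $V\le V_b(B)\le2B/Z_b$, this proves Eq. (B1).

**2. Pairs.** Let $V_*=\min_{x\ge B}V_b(x)$. The minimum exists and is positive because $V_b\ge x/2$. For $0<V\le V_*$ the bound (B1) applies. In the first line of Eq. (A8) we have $r_b\ge1$ and $p(Q,x)G_u(Q)\ge-4/\pi^2$, and the other terms are nonnegative. Thus

$$G_b'(x)\ge1-\frac4{\pi^2}>0\qquad\text{for all }x. \tag{B2}$$

For $V=V_*$, the function $G_b$ is nonnegative at $B$ and has a zero in $[B,\infty)$. By Eq. (B2) this zero is $B$, and there is no other. Hence $V_*=V_b(B)$, and Eq. (5) holds for pairs.

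Choosing $V=V_b(x)$ in Eq. (B2) gives $V_b'(x)>0$ for $0<x\le B$. The limit $V\to0$ covers $x=0$, and parity covers the rest of $I_b$.

**3. Unpaired fermions.** Let $V_\circ=\max_{I_u}V_u$ and take any $V\ge V_\circ$. Then $G_u\le0$ on $I_u$. By Eq. (A3), $G_u=s\Phi$ with $\Phi<0$ on $(-\infty,B)$. On $(B,\infty)$, $\Phi$ equals the smooth function

$$h(x)=2(x-V)-a^2\chi_bG_b=G_b+a\chi_uG_u.$$

We show that $h'(x_0)>0$ at every zero $x_0>B$ of $h$.

*Case $V\le V_b(B)$.* For $x>B$ we have $\partial_Vh'=(a^2\chi_br_b)'<0$. It therefore suffices to show that $h'>0$ on $(B,\infty)$ when $V=V_b(B)$. For this value, $G_u\le0$ on $I_u$, and Eqs. (B1) and (B2) hold. In the integral $\int_{I_u}a'(x-y)G_u(y)\,dy$, the region $y<x$ contributes nonnegatively. The region $y>x$ contributes at least $-(4/\pi)a(0)=-4/\pi^2$. Hence $h'\ge1-8/\pi^2>0$.

*Case $V>V_b(B)$.* By step 2, $D=-\chi_bG_b$ is nonnegative. Also $h=2(x-V)+a^2D$, and $D\le-h$ on $I_b$. Let

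$$\Lambda=\max_{y\in I_b}\frac{D(y)}{x_0-y}<\infty.$$

For $y\in I_b$ and $d=x_0-y$,

$$D(y)\le h(x_0)-h(y)=2d+\int_{I_b}D(z)\big[a_2(x_0-z)-a_2(y-z)\big]dz.$$

The bracket is positive only when $x_0-z<d/2$, and there $D(z)\le\Lambda d/2$. Since $\int_0^\infty a_2=1/2$, we get $D(y)\le2d+\Lambda d/4$. Thus $\Lambda\le8/3$, and

$$h'(x_0)\ge2-\Lambda\int_0^\infty\tau|a_2'(\tau)|\,d\tau=2-\frac\Lambda2\ge\frac23.$$

In both cases $h$ has at most one zero in $(B,\infty)$, and $h\to+\infty$. So $\Phi$ changes sign exactly once, from negative to positive, at some point $x_0\ge B$.

We now use the variation-diminishing property of $s$ [17], which has a short proof here. At any zero $x$ of $G_u=s\Phi$,

$$G_u'(x)=\frac\pi2\int\Big[\tanh\frac{\pi(y-x)}2-\tanh\frac{\pi(x_0-x)}2\Big]s(x-y)\Phi(y)\,dy>0,$$

because the bracket has the same sign as $\Phi(y)$. Hence $G_u$ has exactly one zero and is positive to the right of it.

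For $V=V_\circ$ this zero lies in $I_u$, where $G_u\le0$, so it must be $Q$. This proves Eq. (5) for unpaired fermions. Choosing $V=V_u(x)$ with $x\ge Q$ gives $V_u'(x)>0$. Result 1 follows.

### C. Upper bound on the pair mass

Take $V=V_b(B)$, so that $m/M_b=G_b'(B)/Z_b^2$. Since $G_u(-Q)\le G_u(Q)$, Eq. (A8) gives

$$G_b'(B)\ge Z_b+(p_+-p_-)G_u(Q).$$

Put $\Sigma=B+Q$. By Eq. (A7), $0\le p_+-p_-\le4BQ/[\pi(1+\Sigma^2)]$. Combining this with Eq. (B1), we obtain

$$G_b'(B)\ge Z_b-\frac{\Lambda_0}{Z_b},\qquad\Lambda_0=\frac{16B^2Q}{\pi^2\Sigma(1+\Sigma^2)}.$$

The inequalities $4BQ\le\Sigma^2$ and $B^2Q\le4\Sigma^3/27$ give

$$\Lambda_0\le\min\Big(\frac{2B}{\pi^2},\frac{64}{27\pi^2}\Big)<\frac14\min(B,1).$$

By Eqs. (2) and (A5), $1\le Z_b\le2-\tau$, where

$$\tau=\int_{I_b}a_2(B-y)\,dy=\frac{\arctan B}\pi,\qquad \frac14\min(B,1)\le\tau<\frac12.$$

On $[1,2-\tau]$ the function $z^2(2-z)/2$ takes its minimum at an endpoint. Therefore

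$$\tfrac12Z_b^2(2-Z_b)\ge\min\big(\tfrac12,\tfrac98\tau\big)>\Lambda_0.$$

It follows that $G_b'(B)>Z_b^2/2$, which is $M_b<2m$.

### D. Solution of the edge problem

For real $\delta$, consider the following equations on $x>0$:

$$\varphi(x)=\int_0^\infty a(\delta+x+y)\psi(y)\,dy,\qquad\psi(x)=a(\delta+x)-\int_0^\infty a(\delta+x+y)\varphi(y)\,dy. \tag{D1}$$

They have a unique $L^2$ solution, since they reduce to $(1+\mathsf H^2)\psi=a(\delta+\cdot)$ with a bounded symmetric operator $\mathsf H$.

Define $X(\delta)>0$ and $\theta(\delta)\in(0,\pi/4)$ by

$$\delta=\frac2\pi\Big[\sqrt{1+X^2}-\operatorname{arsinh}\frac1X\Big],\qquad X=\cot2\theta. \tag{D2}$$

Then $dX/d\delta=(\pi/2)\cos2\theta$, and

$$\varpi(\delta):=-\frac{d\theta}{d\delta}=\frac\pi4\cos2\theta\,\sin^22\theta,\qquad\int_{\mathbb R}\varpi\,d\delta=\frac\pi4. \tag{D3}$$

We prove that the solution of Eq. (D1) satisfies $\psi(0)=\varpi(\delta)$. The method is inverse scattering [18]. Equations (D1) are Marchenko equations with reflection coefficient $e^{-|\omega|}$, and we show that $\varpi$ has exactly this reflection coefficient.

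**1. Jost solutions.** For real $\omega$, consider

$$\frac{dy_1}{d\delta}=-\frac{i\omega}2y_1+\varpi y_2,\qquad \frac{dy_2}{d\delta}=\frac{i\omega}2y_2-\varpi y_1. \tag{D4}$$

Let $J_+=e^{-i\omega\delta/2}(j_1,j_2)$ be the solution with $j\to(1,0)$ as $\delta\to+\infty$. Let $J_-=e^{i\omega\delta/2}(l_1,l_2)$ be the solution with $l\to(0,1)$ as $\delta\to-\infty$.

Write $\hat f(\omega)=\int_0^\infty f(x)e^{-i\omega x}dx$. Then $j_1=1-\hat\varphi_\delta$ and $j_2=\hat\psi_\delta$, where

$$\varphi_\delta(x)=\int_\delta^\infty\varpi(\delta')\psi_{\delta'}(x)\,d\delta',\qquad\psi_\delta(x)=\varpi(\delta+x)-\int_0^x\varpi(\delta+y)\varphi_{\delta+y}(x-y)\,dy.$$

The iteration of these equations converges in $L^1\cap L^\infty$, because $\int\varpi<1$. It gives $\psi_\delta(0)=\varpi(\delta)$ and $\|\varphi_\delta\|_1\le\cosh(\pi/4)-1<1$.

In the same way, $l_1$ and $l_2-1$ are transforms of functions in $L^1\cap L^\infty(0,\infty)$. The Wronskian $\Delta=j_1l_2-j_2l_1$ is independent of $\delta$ and equals $1-\hat\varphi_{-\infty}$. By a Neumann series, $1/\Delta-1$ is also such a transform.

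The vector $\tilde J=e^{i\omega\delta/2}(-j_2(-\omega),j_1(-\omega))$ also solves Eq. (D4). Therefore

$$J_-=\Delta\,(\tilde J+\varrho J_+) \tag{D5}$$

for some reflection coefficient $\varrho(\omega)$.

**2. The reflection coefficient.** Put $\beta=\pi/4-\theta$, $\nu=i\omega/\pi$ and

$$Y=y_1(\cos\beta,\sin\beta)+y_2(-\sin\beta,\cos\beta).$$

Equation (D4) becomes

$$\frac{dY}{dX}=-\nu\begin{pmatrix}1/X&1\\1&-1/X\end{pmatrix}Y.$$

By the recurrence relations of the modified Bessel functions, one solution is

$$Y=\sqrt{\nu X}\,\big(-I_{\nu+1/2}(\nu X),\;I_{\nu-1/2}(\nu X)\big).$$

As $X\to0$ we have $\beta\to0$, and the first component vanishes. This solution therefore corresponds to a nonzero multiple of $J_-$.

For $\arg\zeta=\pi/2$ and large $|\zeta|$ one has $\sqrt{2\pi\zeta}\,I_\mu(\zeta)=e^\zeta+ie^{i\pi\mu}e^{-\zeta}+o(1)$ [19]. For $\omega>0$ and $X\to\infty$, this gives

$$\sqrt{2\pi}\,Y=e^{\nu X}(-1,1)+e^{i\pi\nu}e^{-\nu X}(1,1)+o(1).$$

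In this limit $\beta\to\pi/4$ and $\nu X-i\omega\delta/2\to0$. Hence $\varrho=e^{i\pi\nu}=e^{-\omega}$. Complex conjugation covers $\omega<0$, so $\varrho=e^{-|\omega|}$.

**3. Recovery of Eq. (D1).** Replacing $\omega$ by $-\omega$ in Eq. (D5), we find

$$\begin{aligned}
j_2(\omega)-e^{-|\omega|+i\omega\delta}j_1(-\omega)&=-l_1(-\omega)/\Delta(-\omega),\\
j_1(\omega)-1+e^{-|\omega|+i\omega\delta}j_2(-\omega)&=l_2(-\omega)/\Delta(-\omega)-1.
\end{aligned}$$

The right-hand sides are Fourier transforms of functions supported on $x<0$. Inverting the transforms for $x>0$ shows that $(\varphi_\delta,\psi_\delta)$ solves Eq. (D1). This proves the claim.

### E. The weak-coupling limit

**1. Exact relations.** Set $\delta=Q-B$, $W_i=w_i(x_i)$ and

$$U=W_uZ_b-W_bZ_u=\tfrac12Z_bZ_u(v_u-v_b).$$

All derivatives with respect to $Q$ below are taken at fixed $B$. For a constant source $f$, Eqs. (A8) and (A9) show that the edge values $F_i=F_i(x_i)$ obey

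$$\frac{dF_b}{dQ}=-(p_++p_-)F_u,\qquad\frac{dF_u}{dQ}=(p_+-p_-)F_b+2t_-F_u. \tag{E1}$$

The same equations give

$$\frac{dW_b}{dQ}=-(p_+-p_-)W_u,\qquad \frac{dW_u}{dQ}=Z_u+(p_++p_-)W_b-2t_-W_u.$$

Consequently,

$$\frac{dU}{dQ}=Z_bZ_u+2p_-(W_bZ_b-W_uZ_u)-2t_-(W_uZ_b+W_bZ_u). \tag{E2}$$

Let $\xi=1+\int_{I_u}t(Q,y)\,dy$, which is the edge value $F_u$ for the source $(0,1)$. Equation (A9) gives

$$\pi\,\frac{dn_u}{dQ}=Z_u\xi. \tag{E3}$$

Applying Eq. (A8) to $G$ with $V=V_i(x_i)$ gives the masses:

$$\begin{aligned}
Z_b^2\frac m{M_b}&=Z_b+\frac{p_+U}{Z_b}+p_-\Big(W_u+\frac{W_bZ_u}{Z_b}\Big)+2q_-W_b,\\
Z_u^2\frac m{M_u}&=Z_u-\frac{p_+U}{Z_u}+p_-\Big(W_b+\frac{W_uZ_b}{Z_u}\Big)-2t_-W_u.
\end{aligned}\tag{E4}$$

Finally, integrate $(r_iw_i)'$ over $I_i$ and sum over $i$. The differentiated kernel of Eq. (2) is antisymmetric and drops out, which leaves

$$Z_bW_b+Z_uW_u=\pi n. \tag{E5}$$

**2. The limit $B\to\infty$ with $\delta$ bounded.** Here $\theta$ and $X$ are the functions of $\delta$ defined in Eq. (D2).

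By Eqs. (2) and (A6), the function $\psi=\bar\chi_up(\cdot,B)$ solves

$$(1+C^*C)\psi=\bar\chi_ua(\cdot-B),\qquad C=\chi_ba\bar\chi_u.$$

After translation by $B$, the projectors $\chi_b$ and $\bar\chi_u$ converge strongly to those of $(-\infty,0)$ and $(\delta,\infty)$. Since $\|(1+C^*C)^{-1}\|\le1$, the solution converges in $L^2$ to a translate of the solution of Eq. (D1). It follows that

$$p_+=a(\delta)-\langle a(Q-\cdot),C\psi\rangle\longrightarrow\varpi(\delta).$$

The argument applies along any convergent sequence of values of $\delta$, so the convergence is locally uniform.

By Eq. (A7), $p_+\le a(\delta)$, and $p_-$, $q_-$, $t_-$ are $O(B^{-2})$. The integrals of $p_-$ and $t_-$ from $Q$ to infinity are $O(1/B)$. The coefficients of Eq. (E1) therefore converge in $L^1(\delta,\infty)$.

For a constant source, Eq. (2) can be written as $F_b=f_b-f_u+a\bar\chi_uF_u$ and $F_u=f_u-a\chi_bF_b$. At fixed $B$, the operator $a\chi_b$ is a contraction on bounded functions. So $F$ is bounded uniformly in $Q$, and the edge values tend to $(f_b-f_u,f_u)$ as $Q\to\infty$.

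We integrate Eq. (E1) down from $Q=\infty$. Gronwall's inequality and $\varpi=-d\theta/d\delta$ give

$$Z_b\to\cos\theta+\sin\theta,\qquad Z_u\to\cos\theta-\sin\theta,\qquad\xi\to\cos\theta+\sin\theta. \tag{E6}$$

Since $W_i=O(B)$, Eqs. (E2) and (E3) show that both $dU/d\delta$ and $\pi\,dn_u/d\delta$ converge locally uniformly to $\cos2\theta=(2/\pi)\,dX/d\delta$.

It remains to fix the two integration constants. We do this at $\delta\to-\infty$, where $X\to0$, using three estimates.

- Integrate $r_u=R\chi_ur_u+s\bar\chi_br_b$ over $I_u$. Since $s(x)\le\frac12e^{-\pi x/2}$, we obtain, for all $B$ and $Q$,
$$2\pi n_u\le4\int_{I_u}s\bar\chi_b\le\frac{16}{\pi^2}e^{\pi\delta/2}. \tag{E7}$$
- The inequality $M_u>0$ and Eq. (E4) give $\limsup_{B\to\infty}U\le(1-\sin2\theta)/\varpi$. This bound tends to zero as $\delta\to-\infty$.
- For $V=V_b(B)$, Eqs. (A4), (A5) and (5) give
$$\frac U{Z_b}=G_u(Q)\ge-\int_{y<-B}S(Q,y)\,(2|y|+4B)\,dy.$$
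The function $\int_{y<-B}s(z-y)(2|y|+4B)\,dy$ is $O(Be^{-\pi(z+B)/2})$, and $a_2(Q-z)=O(B^{-2})$ for $z\le0$. By Eq. (A2), the lower bound is therefore $-O(1/B)$.

Both constants vanish, and so

$$U\to\frac{2X}\pi,\qquad\pi n_u\to\frac{2X}\pi. \tag{E8}$$

Since $n_u=P/\gamma$ in our units, the second limit identifies $\theta(\delta)$ with the angle in Eq. (11). The first limit gives Eq. (13), and Eq. (E5) then gives $v_i/(\pi n)\to1$.

In Eq. (E4), the terms containing $p_-$, $q_-$ and $t_-$ vanish in the limit, and $p_+U\to\frac12\sin2\theta\cos^22\theta$. The limiting charges satisfy $Z_{b,u}^2=1\pm\sin2\theta$ and $Z_bZ_u=\cos2\theta$. Hence

$$\frac m{M_{b,u}}\to(\cos\theta\pm\sin\theta)\Big(1\mp\frac12\sin2\theta\Big)=\cos^3\theta\pm\sin^3\theta.$$

**3. The limit $\delta\to+\infty$ with arbitrary $B$.** Equations (2), (A3) and (A5) give $|Z_i-1|\le2/(\pi\delta)$. They also give $r_u\ge1-2/\pi$ for $x\ge B+1$, so $n_u\to\infty$.

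By Eqs. (A5) and (A7), the right-hand side of Eq. (E2) is bounded by an absolute constant for $Q\ge B$. At $\delta=0$, $U$ is bounded uniformly in $B$: for large $B$ this follows from Eq. (E8), and otherwise from Eq. (A5). Hence $U=O(1+\delta)$ and $p_+U=O(1/\delta)$.

The terms of Eq. (E4) containing $p_-$ and $t_-$ are $O(1/Q)$. Equations (A6) and (A7) give $q_-\le2a(B+Q)/(\pi\delta)$, so $q_-W_b=O(1/\delta)$. Thus $M_b\to m$ and $M_u\to m$, which agrees with Eq. (12) at $\theta=0$.

**4. Uniformity.** Take any sequence of states with $\gamma\to0$ and $P/\gamma\ge\eta$. Pass to a subsequence along which $\delta$ has a limit in $[-\infty,+\infty]$.

- The limit $-\infty$ is excluded by Eq. (E7).
- If the limit is finite, then $B\to\infty$, because $1/\gamma=n\le(4B+Q)/\pi$. Step 2 applies.
- If the limit is $+\infty$, step 3 applies. In this case $P/\gamma\to\infty$.

This proves Result 3.
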